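\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TSP}{\operatorname{TSP}}
\newcommand{\LP}{\operatorname{LP}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Random tours in pseudorandom graphs]{The random travelling salesman problem\\ in sparse pseudorandom graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
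\begin{abstract}
Assign independent uniform costs from $[0,1]$ to the edges of an $(n,d,\lambda)$-graph with $\lambda\leq cd$, where $c>0$ is an absolute constant. We prove that, as $d\to\infty$, its cheapest Hamilton cycle costs $(\tau+o(1))n/d$, where $\tau\approx2.0415$ is the constant determined by W\"astlund for complete graphs. The degree may grow arbitrarily slowly with $n$. The result extends to almost regular bijumbled graphs and to costs of every pseudo-dimension. For locally tree-like expanders of fixed degree, we prove that the optimal cost per vertex converges to a limit depending only on the degree and the cost distribution.

The main ingredient is deterministic. In an expander of small maximum degree, any spanning linear forest with $k$ paths can be turned into a Hamilton cycle using $O(k\log(2n/k))+o(n)$ new edges. Our proofs use rotations, Harris' inequality and spread measures.
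\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The optimal value of a combinatorial problem with independent random costs often concentrates around a constant. A basic question is whether this constant depends on the underlying graph. We study this question for the {\sl travelling salesman problem}. Given a graph $G$ and costs $w\colon E(G)\to[0,\infty)$, write $w(F)$ for the total cost of a subgraph $F$, and set
$$
 \TSP(G,w)=\min\{w(H)\colon H\text{ is a Hamilton cycle of }G\}.
$$

\medskip\noindent
\textbf{Complete graphs.}
For $G=K_n$ with independent uniform costs from $[0,1]$, M\'ezard and Parisi~\cite{MP} and Krauth and M\'ezard~\cite{KM} predicted the limit of $\TSP(G,w)$ by methods of statistical physics. Frieze~\cite{Frieze04} showed that the cheapest Hamilton cycle and the cheapest $2$-factor have asymptotically the same cost. W\"astlund~\cite{Wastlund} then proved that $\TSP(K_n,w)$ converges in probability to an analytically described constant
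$$
 \tau\approx2.0415.
$$
He also established convergence, after rescaling, for costs $\xi^s$ with $\xi$ uniform and $0<s\leq1$~\cite{WastlundRS}. The number $1/s$ is called the {\em pseudo-dimension}.

\medskip\noindent
\textbf{Other hosts.}
The cost of the minimum spanning tree of $K_n$ tends to $\zeta(3)$~\cite{Frieze85}. Beveridge, Frieze and McDiarmid~\cite{BFM} proved that this becomes $(\zeta(3)+o(1))n/d$ in $d$-regular graphs with mild expansion, as $d\to\infty$. Frieze and Johansson~\cite{FJ} conjectured a similar extension of Aldous' $\zeta(2)$ theorem for the assignment problem~\cite{Aldous}. They proved it for binomial random graphs of degree $\omega(\log^2n)$ and asked about random regular graphs. The counterpart of these questions for tours is the following.

\begin{problem}\label{prob:main}
Let $G$ be an $n$-vertex $d$-regular expander, for instance a random regular graph, with independent uniform costs $w$. Is $\TSP(G,w)=(\tau+o(1))n/d$ as $d\to\infty$?
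\end{problem}

\noindent
\textbf{Hamilton cycles in pseudorandom graphs.}
Write $e_G(A,B)$ for the number of pairs $(a,b)\in A\times B$ with $ab\in E(G)$. The graph $G$ is {\em $(p,\beta)$-bijumbled} if $|e_G(A,B)-p|A||B||\leq\beta\sqrt{|A||B|}$ for all $A,B\subseteq V(G)$. An {\em $(n,d,\lambda)$-graph} is a $d$-regular graph on $n$ vertices all of whose eigenvalues, apart from the largest, lie in $[-\lambda,\lambda]$. Such a graph is $(d/n,\lambda)$-bijumbled; see~\cite{KS}.

For these hosts, even the existence of a tour was open for a long time. It was settled by Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov~\cite{DMMPS}, who proved that all $C$-expanders are Hamiltonian when $C$ is large. Below, $N(X)$ is the set of vertices having a neighbour in $X$; it may intersect $X$.

\begin{definition}[Expanders]
An $n$-vertex graph is a {\em $C$-expander} if $|N(X)\setminus X|\geq C|X|$ whenever $|X|<n/(2C)$, and any two disjoint sets of at least $n/(2C)$ vertices are joined by an edge.
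\end{definition}

Weaker spectral assumptions suffice for Hamiltonicity when the degree grows sufficiently fast with $n$; see Brada\v{c} and Janzer~\cite{BJ} and M\"uyesser~\cite{Muyesser}. These are existence results and do not determine the cost of a tour.

\medskip\noindent
\textbf{Spread measures.}
A probability measure on subsets of a finite set is {\em $q$-spread} if a sample contains any given set $S$ with probability at most $q^{|S|}$. Frankston, Kahn, Narayanan and Park~\cite{FKNP} proved that, under uniform costs, the cheapest set in the support of a $q$-spread measure on sets of size at most $r$ has expected cost $O(qr)$. Aigner-Horev, Hefetz and Person~\cite{AHP} constructed $O(1/d)$-spread measures on the Hamilton cycles of bijumbled graphs. Together, these results give the order of magnitude $n/d$ in Problem~\ref{prob:main}, with an unspecified constant. We know of no sharper upper bound for general $(n,d,\lambda)$-graphs.

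\subsection{Our results}
We answer Problem~\ref{prob:main} affirmatively under the spectral assumption used in~\cite{DMMPS} for Hamiltonicity, up to the value of the constant.

\begin{theorem}[Universality of the travelling salesman constant]\label{thm:universal}
There exist an absolute constant $c>0$ and numbers $(\tau_s)_{s>0}$, with $\tau_1=\tau$, such that the following holds. Let $d=d(n)\leq n$ tend to infinity, and let $G$ be an $n$-vertex $(d/n,cd)$-bijumbled graph whose minimum and maximum degrees are $(1+o(1))d$. Fix $s>0$ and let $(\xi_e)_{e\in E(G)}$ be independent and uniform on $[0,1]$. Then,
$$
 \frac{d^s}{n}\TSP(G,\xi^s)\longrightarrow\tau_s\qquad\text{in }L^1.
$$
\end{theorem}

The theorem applies to every $(n,d,\lambda)$-graph with $\lambda\leq cd$ and $d\to\infty$. Its hypotheses also hold with high probability in the two standard random models; see~\cite{KS,TY} and the references therein.

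\begin{corollary}[Random hosts]
Let $G$ be a random $d$-regular graph with $d\to\infty$, or let $G\sim\mathbb G(n,d/n)$ with $d/\log n\to\infty$. For independent uniform costs $w$, the quantity $(d/n)\TSP(G,w)$ tends to $\tau$ in probability.
\end{corollary}

Theorem~\ref{thm:universal} has a companion for fixed degree. By Friedman's theorem~\cite{Friedman}, it covers random regular graphs of every sufficiently large fixed degree.

\begin{theorem}[Fixed degree]\label{thm:fixed}
Fix an integer $d$ and a distribution $\pi$ on $[0,\infty)$ with finite mean. There is a constant $\tau(d,\pi)$ such that the following holds, with $c$ as above. Let $G$ range over a sequence of $(n,d,\lambda)$-graphs with $\lambda\leq cd$ and $n\to\infty$, having $o(n)$ cycles of each fixed length. If the costs $w_e$ are independent with law $\pi$, then $\TSP(G,w)/n\to\tau(d,\pi)$ in $L^1$.
\end{theorem}

Both theorems rest on a quantitative form of the theorem of~\cite{DMMPS}. A {\em linear forest} is a vertex-disjoint union of paths, where a single vertex counts as a path. Throughout, we fix
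$$
 C=10^6,
$$
and call an $n$-vertex $C$-expander of maximum degree at most $\log^2n$ a {\em sparse expander}.

\begin{theorem}[Completing linear forests]\label{thm:complete}
Let $n$ be sufficiently large, let $G$ be an $n$-vertex sparse expander, and let $F$ be a linear forest on $V(G)$ with $k$ paths, whose edges need not belong to $G$. Then, $G\cup F$ has a Hamilton cycle with at most
$$
 12k\log_2\frac{2n}{k}+\frac{n}{\log n}
$$
edges outside $F$.
\end{theorem}

\subsection{Methodology}
The proof of Theorem~\ref{thm:universal} has three steps.
\begin{enumerate}
\item \emph{Relaxation.} We allow a spanning linear forest in place of a tour, and charge a large penalty for each path. The optimum is determined by the local structure of the cheap edges, which is asymptotically the same in all our hosts.
\item \emph{A cheap expander.} Using a spread measure from~\cite{AHP}, we find a spanning sparse expander in which every set of $o(n)$ edges has negligible cost.
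\item \emph{Completion.} We apply Theorem~\ref{thm:complete} to this expander and a near-optimal forest.
\end{enumerate}

The last step is the main one. Reserving $\eps n$ random vertices as an absorber does not help, since under uniform costs a tour of the reserved set alone costs $\Omega(n/d)$. The changes must therefore be spread over the whole graph, and there must be few of them.

We follow the scheme of~\cite{DMMPS}, which combines P\'osa rotations~\cite{Posa} of linear forests with a linking structure. Joining two prescribed path ends may take order $\log n$ rotations, which is too many when $k$ is linear in $n$. The main new ingredient joins {\em some} two ends using only $O(\log(2n/k))$ rotations. We colour the paths red and blue at random and rotate from all ends, staying within each colour. Harris' inequality~\cite{Harris} shows that this restriction loses at most a factor of two per step in expectation, however the expander is positioned relative to the paths. The two colours do not interact, so any edge between the two resulting sets of ends can be used.

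\subsection{Organisation}
In Section~\ref{sec:deduction}, we deduce Theorems~\ref{thm:universal} and~\ref{thm:fixed} from Theorem~\ref{thm:complete} and the existence of cheap expanders. The latter is established in Section~\ref{sec:cheap}. Section~\ref{sec:complete} contains a self-contained proof of Theorem~\ref{thm:complete}.

\section{From linear forests to cheap tours}\label{sec:deduction}

For $\theta>0$, let $G_\theta$ be the spanning subgraph of $G$ formed by the edges with $w_e<\theta$. Both limit theorems are instances of the following criterion, which is phrased in terms of local convergence~\cite{AS}.

\begin{proposition}[A convergence criterion]\label{prop:criterion}
Consider a sequence of $n$-vertex graphs $G$, with $n\to\infty$ and independent non-negative edge costs $w$. Let $o$ be a uniformly random vertex. Suppose that the following hold.
\begin{enumerate}
\item[(A)] For every fixed $\theta$, the sequence $\EE[\deg_{G_\theta}(o)^2]$ is bounded. Moreover, there is a random rooted weighted tree $\mathcal T_\theta$ such that, for every $j$, the weighted ball of radius $j$ about $o$ in $G_\theta$ converges in total variation to the corresponding ball of $\mathcal T_\theta$.
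\item[(B)] There is a spanning sparse expander $J\subseteq G$, possibly depending on $w$, such that
$$
 \eps(t):=\limsup_{n\to\infty}\frac1n\,\EE\sum_{e\in E(J)}(w_e-t)_+\longrightarrow0\qquad\text{as }t\to\infty.
$$
\end{enumerate}
Then, $\TSP(G,w)/n$ converges in $L^1$ to a constant determined by the laws of the trees $\mathcal T_\theta$.
\end{proposition}

For growing degrees, condition (B) is supplied by the next lemma, proved in Section~\ref{sec:cheap}. Set
\begin{equation}\label{eq:constants}
 \eta=\frac1{5(C+1)}\qquad\text{and}\qquad\alpha=\frac{\eta}{C+1}.
\end{equation}
We note that a graph is a $C$-expander provided that
\begin{equation}\label{eq:suffices}
 \begin{gathered}
 |N(X)\setminus X|\geq C|X|\text{ whenever }|X|\leq\alpha n,\text{ and}\\
 \text{any two disjoint sets of size at least $\alpha n$ are joined by an edge.}
 \end{gathered}
\end{equation}
Indeed, if $\alpha n<|X|<n/(2C)$, then $|N(X)\setminus X|\geq n-|X|-\alpha n\geq n/2$.

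\begin{lemma}[Cheap expanders]\label{lem:cheap}
There is a constant $0<c\leq\alpha/2$ such that the following holds for every fixed $t>0$ and all sufficiently large $d\leq n$. Let $G$ be an $n$-vertex $(d/n,cd)$-bijumbled graph with all degrees in $[3d/4,2d]$, and let $(\xi_e)$ be independent and uniform on $[0,1]$. Then, $G$ has a spanning sparse expander $J=J(\xi)$ with
$$
 \EE\sum_{e\in E(J)}(d\xi_e)^t=O_t(n).
$$
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Take $c$ from Lemma~\ref{lem:cheap} and set $w_e=(d\xi_e)^s$. That lemma, with exponent $2s$, implies (B), because $(w-t)_+\leq w^2/t$.

Each edge belongs to $G_\theta$ with probability $\theta^{1/s}/d$, and the conditional law of its cost does not depend on $d$. In particular, the degrees of $G_\theta$ have bounded second moment. Explore $G_\theta$ from $o$ by breadth-first search. As long as boundedly many vertices have been found, the current vertex has $(1+o(1))d$ undiscovered neighbours in $G$, and the probability of a further edge to a discovered vertex is $O(1/d)$. Hence, (A) holds with $\mathcal T_\theta$ a Galton--Watson tree with Poisson$(\theta^{1/s})$ offspring and independent costs.

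These trees do not depend on the hosts, so Proposition~\ref{prop:criterion} gives a limit $\tau_s$ depending only on $s$. The complete graph is an eligible host with $d=n$. Thus, $\tau_1=\tau$ by W\"astlund's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
For fixed $j$, all but $o(n)$ balls of radius $j$ in $G$ are balls of the $d$-regular tree. This gives (A), with $\mathcal T_\theta$ determined by $d$, $\pi$ and $\theta$.

Next, we verify~\eqref{eq:suffices} for $G$. Its second part follows from bijumbledness and $c<\alpha$. If $X$ violated its first part, then $Y=X\cup N(X)$ would satisfy
$$
 d|X|=e_G(X,Y)\leq d|X|\bigl(\eta+c\sqrt{C+1}\bigr)<d|X|.
$$
Hence, $G$ is a sparse expander. As $\pi$ has finite mean, (B) holds with $J=G$.
\end{proof}

\subsection{Proof of the convergence criterion}
For $e\in E(G_\theta)$, put $a_e=\theta-w_e$. Define
$$
 \LP_\theta=\max\Bigl\{\sum_ea_ex_e\colon x\in[0,1]^{E(G_\theta)},\ \sum_{e\ni v}x_e\leq2\text{ for all }v\Bigr\}
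 \quad\text{and}\quad\Lambda_\theta=\theta n-\LP_\theta.
$$
Let $\nu_\theta$ be the largest number of vertex-disjoint cycles in $G_\theta$. We state two lemmata, deduce Proposition~\ref{prop:criterion}, and then prove them.

\begin{lemma}[Rounding]\label{lem:round}
We have $\Lambda_\theta\leq\TSP(G,w)$. Moreover, $G$ has a spanning linear forest $F$ whose number of paths $k$ satisfies $w(F)+\theta k\leq\Lambda_\theta+2\theta\nu_\theta$.
\end{lemma}

\begin{lemma}[Locality]\label{lem:local}
Under {\rm(A)}, for every fixed $\theta$ we have $\EE\nu_\theta=o(n)$, and $\Lambda_\theta/n$ converges in $L^1$ to a constant $\ell_\theta$ determined by the law of $\mathcal T_\theta$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
For every $t$, a set of $h$ edges of $J$ costs at most $th+\sum_{e\in E(J)}(w_e-t)_+$. Theorem~\ref{thm:complete}, applied to the edgeless forest, shows that $J$ is Hamiltonian. Hence, (B) gives a constant $A$ with $\EE\TSP(G,w)\leq An$ for all large $n$.

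Fix $\theta$ and let $F$ and $k$ be as in Lemma~\ref{lem:round}. By the two lemmata, $\EE k\leq(A/\theta+o(1))n$. Apply Theorem~\ref{thm:complete} to $J$ and $F$. Since $x\log_2(2/x)\leq2\sqrt x$ on $(0,1]$, we obtain
$$
 0\leq\TSP(G,w)-\Lambda_\theta\leq2\theta\nu_\theta+t\Bigl(24\sqrt{kn}+\frac n{\log n}\Bigr)+\sum_{e\in E(J)}(w_e-t)_+.
$$
Take $t=\theta^{1/4}$. Jensen's inequality and Lemma~\ref{lem:local} yield
$$
 \limsup_{n\to\infty}\EE\Bigl|\frac{\TSP(G,w)}n-\ell_\theta\Bigr|\leq24\sqrt A\,\theta^{-1/4}+\eps(\theta^{1/4}).
$$
The right-hand side tends to zero as $\theta\to\infty$. Therefore, $\ell_\theta$ has a limit, and $\TSP(G,w)/n$ converges to it in $L^1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Every Hamilton cycle $H$ satisfies
\begin{equation}\label{eq:lower}
 w(H)\geq\sum_{e\in E(H)}\min\{w_e,\theta\}=\theta n-\sum_{e\in E(H)\cap E(G_\theta)}a_e\geq\Lambda_\theta.
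\end{equation}

Let $x$ be an optimal extreme point of the linear programme. Let $E'$ be the set of edges with $0<x_e<1$, and let $V'$ be the set of vertices meeting $E'$ whose constraint is tight. Extremality gives $|E'|\leq|V'|$, whilst every vertex of $V'$ meets at least two edges of $E'$. Thus, $E'$ is a union of vertex-disjoint cycles on $V'$, and the two fractional values at each vertex of $V'$ sum to one.

Discard one edge from each of these cycles. On the remaining paths, $x$ is a fractional matching, so it can be replaced by a matching of at least the same value. This gives a subgraph of maximum degree at most two. Discard one edge from each of its cycles, and call the result $F$. Then $\sum_{e\in E(F)}a_e\geq\LP_\theta-2\theta\nu_\theta$. Finally, $k=n-e(F)$, so that $w(F)+\theta k=\theta n-\sum_{e\in E(F)}a_e$.
\end{proof}

Packing programmes are known to admit local approximations; see, for example,~\cite{KMW}. We use subgradient descent.

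\begin{proof}[Proof of Lemma~\ref{lem:local}]
For every fixed $j$, condition (A) implies that the expected number of vertices on cycles of $G_\theta$ of length at most $j$ is $o(n)$. Hence, $\EE\nu_\theta\leq n/j+o(n)$, which proves the first assertion.

By duality, $\LP_\theta$ is the minimum over $y\in[0,\theta]^{V(G)}$ of the convex function
$$
 \Phi(y)=2\sum_vy_v+\sum_{uv\in E(G_\theta)}(a_{uv}-y_u-y_v)_+.
$$
A subgradient at $y$ is given by $g_v(y)=2-|\{u\colon uv\in E(G_\theta),\ a_{uv}>y_u+y_v\}|$. Fix $j$ and put $\gamma=j^{-1/2}$. Let $y^0=0$, and obtain $y^{i+1}$ by truncating each coordinate of $y^i-\gamma g(y^i)$ to $[0,\theta]$. For a minimiser $y^*$,
$$
 \|y^{i+1}-y^*\|^2\leq\|y^i-y^*\|^2-2\gamma\bigl(\Phi(y^i)-\LP_\theta\bigr)+\gamma^2\|g(y^i)\|^2.
$$
Summing over $0\leq i<j$ gives
\begin{equation}\label{eq:descent}
 0\leq\frac1j\sum_{i<j}\Phi(y^i)-\LP_\theta\leq\frac1{2\sqrt j}\Bigl(\theta^2n+\sum_v(2+\deg_{G_\theta}(v))^2\Bigr).
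\end{equation}
Split each edge term equally between its ends. The average in~\eqref{eq:descent} becomes $\sum_vf_j(v)$, where $f_j(v)$ is a fixed function of the weighted ball of radius $j$ about $v$, and $0\leq f_j(v)\leq\theta(2+\deg_{G_\theta}(v))$. By (A), $\EE f_j(o)$ converges to its value on $\mathcal T_\theta$. By~\eqref{eq:descent}, it differs from $\EE\LP_\theta/n$ by $O_\theta(j^{-1/2})$. Letting $j\to\infty$ shows that $\EE\LP_\theta/n$ has a limit determined by $\mathcal T_\theta$.

Resampling one cost changes $\LP_\theta$ by at most $\theta$, and only if that edge lies in $G_\theta$ before or after the resampling. The Efron--Stein inequality gives $\operatorname{Var}(\LP_\theta)\leq\theta^2\,\EE e(G_\theta)=O_\theta(n)$, which completes the proof.
\end{proof}

\begin{remark}
Pseudorandomness cannot be replaced by Hamiltonicity in Theorem~\ref{thm:universal}. Join several copies of $K_{d+1}$ minus an edge in a ring, to form a Hamiltonian $d$-regular graph. Condition (A) still holds, but every tour uses all $n/(d+1)$ joining edges. Adding their costs to~\eqref{eq:lower} shows that, for uniform costs, the expected optimum is at least $(\tau+1/2-o(1))n/d$.
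\end{remark}

\section{Cheap expanders through spread}\label{sec:cheap}

We prove Lemma~\ref{lem:cheap} using two ingredients. The first is the carrier theorem of Aigner-Horev, Hefetz and Person. We state it for Dirac surplus $1/4$ and no conflicts, with slightly weakened constants.

\begin{theorem}[\cite{AHP}]\label{thm:AHP}
For every $\eta\in(0,1/4)$, there exist $c,K>0$ such that the following holds for all sufficiently large $d\leq n$. Every $n$-vertex $(d/n,cd)$-bijumbled graph with minimum degree at least $3d/4$ has a $(2K/d)$-spread measure on the edge sets of spanning subgraphs $J$ satisfying $\delta(J)\geq K/2$, $e(J)\leq2Kn$, and
$$
 e_J(Y,Y)\leq2\eta K|Y|\qquad\text{whenever }\eta K\leq|Y|\leq\eta n.
$$
\end{theorem}

The second ingredient is due to Frankston, Kahn, Narayanan and Park~\cite{FKNP} when $t=1$. We need higher moments, and obtain them from the minimum fragment argument of Park and Pham~\cite{PP}.

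\begin{lemma}[Moments from spread]\label{lem:moments}
Fix $t>0$. Let $\mu$ be a $q$-spread measure on subsets of size at most $r$ of a finite set $\Omega$, and let $(\xi_x)_{x\in\Omega}$ be independent and uniform on $[0,1]$. Then,
$$
 \EE\min_{S\in\supp\mu}\sum_{x\in S}\xi_x^t=O_t(rq^t).
$$
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cheap}]
Apply Theorem~\ref{thm:AHP} with $\eta$ as in~\eqref{eq:constants}, and decrease $c$ so that $c\leq\alpha/2$. Every graph $J_1$ in the support of the resulting measure satisfies the first part of~\eqref{eq:suffices}. Indeed, for a violating set $X$, the set $Y=X\cup N_{J_1}(X)$ would have $K/2\leq|Y|\leq(C+1)|X|\leq\eta n$, and hence
$$
 K|X|/2\leq e_{J_1}(Y,Y)\leq2\eta K(C+1)|X|=2K|X|/5.
$$
Put $h=\lceil\log n\rceil$. By spread, $\PP[\Delta(J_1)\geq h]\leq n(4K)^h/h!=o(1)$. Conditioning on $\Delta(J_1)<h$ therefore leaves a $(4K/d)$-spread measure. By Lemma~\ref{lem:moments}, we can choose $J_1=J_1(\xi)$ in its support with $\EE\sum_{e\in E(J_1)}(d\xi_e)^t=O_t(n)$.

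Let $J_2$ consist of the edges with $d\xi_e\leq4/\alpha^2$. It satisfies the same moment bound. Any two disjoint sets of size at least $\alpha n$ are joined by at least $\alpha^2dn/2$ edges of $G$. Hence, $J_2$ fails the second part of~\eqref{eq:suffices} with probability at most $4^ne^{-2n}$. Also, $\PP[\Delta(J_2)\geq h]\leq n(8/\alpha^2)^h/h!=n^{-\omega(1)}$.

Outside an event of probability $n^{-\omega(1)}$, the graph $J=J_1\cup J_2$ is thus a sparse expander. In particular, $G$ has a spanning sparse expander. On the exceptional event, let $J$ be any fixed one. This adds at most $n^2d^tn^{-\omega(1)}=o(1)$ to the expectation.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
Put $p=512q$. We may assume that $p\leq1/2$, as otherwise the claim is trivial.

We first describe a single round. Let $\mu'$ be a $q'$-spread measure on sets of size at most $u$, where $u\geq1$ is an integer and $q'\leq2q$. Let $W\subseteq\Omega$ contain each element independently with probability $p$. For $S\in\supp\mu'$, let $T=T(S,W)$ be a smallest set of the form $S'\setminus W$ with $S'\in\supp\mu'$ and $S'\subseteq S\cup W$. Then $T\subseteq S\setminus W$.

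For every set $Z$ containing a member of $\supp\mu'$, fix one such member $\chi(Z)$. If $Z=W\cup T$, then $\chi(Z)\setminus W\subseteq T$, and minimality forces $T\subseteq\chi(Z)$. Sum over $Z$ and over the $j$-element subsets of $\chi(Z)$. For $S\sim\mu'$ independent of $W$, this gives
$$
 \PP[|T|=j]\leq\sum_Z\PP[W=Z]\,p^{-j}\binom uj(q')^j\leq\binom uj256^{-j}.
$$
Thus, $\PP[|T|>u/2]\leq8^{-u}$. By Markov's inequality, with probability at least $1/2$ the set $W$ is {\em successful}, meaning that $\mu'[\,|T|>u/2\,]\leq4^{-u}$. For successful $W$, the law of $T$ conditioned on $|T|\leq u/2$ is $q'/(1-4^{-u})$-spread.

Start from $\mu$ and $u=r$, and draw independent sets $W_1,W_2,\dots$. At each success, replace the current measure by this conditional law and replace $u$ by $\lfloor u/2\rfloor$. Stop when $u=0$. All measures encountered are $2q$-spread, since $\prod_{u\geq1}(1-4^{-u})>1/2$. Let $N_i$ be the time of the $i$th success. It is dominated by a sum of $i$ independent geometric variables of mean two, so $\EE N_i^t=O_t(i^t)$. Tracing the construction backwards gives a set $S=\bigcup_iS_i\in\supp\mu$ with $S_i\subseteq W_{N_i}$ and $|S_i|\leq2^{1-i}r$.

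It remains to couple the rounds with the costs. Give each $x\in\Omega$ an independent Poisson process of rate one, with first point $E_x$, and set $\xi_x=1-e^{-E_x}$. Put $\rho=-\log(1-p)\leq2p$, and let $W_j$ consist of the elements having a point in $((j-1)\rho,j\rho]$. Then $\xi_x\leq2pj$ for $x\in W_j$, whence
$$
 \EE\sum_{x\in S}\xi_x^t\leq\sum_i2^{1-i}r(2p)^t\,\EE N_i^t=O_t(rq^t).
$$
This proves the lemma.
\end{proof}

\section{Completing linear forests in expanders}\label{sec:complete}

We now prove Theorem~\ref{thm:complete}. Throughout, $G$ is a sparse expander on a set $V$ of $n$ vertices, $n$ is large, and $N(\cdot)$ without a subscript refers to $G$. Set
$$
 m=\lceil n/(2C)\rceil\qquad\text{and}\qquad g=\lceil\log^{10}n\rceil.
$$
We say that $Q$ {\em $K$-expands into} $P$ if $|N(X)\cap P|\geq K\min\{|X|,m\}$ for every $X\subseteq Q$. Thus, $V$ $100$-expands into $V$, and
\begin{equation}\label{eq:joined}
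 \text{any two disjoint sets of at least $m$ vertices are joined by an edge of $G$.}
\end{equation}
An {\em end} of a graph of maximum degree at most two is a vertex of degree at most one.

The proof uses four lemmata. The first reduces the number of paths to $O(n/g)$ using few new edges. It is the only place where the degree bound on $G$ is used.

\begin{lemma}[Merging many paths]\label{lem:bulk}
Let $F$ be a linear forest with $V(F)\subseteq V$ and at most $k\leq n$ paths. Let $P\subseteq Q\subseteq V(F)$ be such that $N_F(P)\subseteq Q$ and $Q$ $20$-expands into $P$. Suppose that $F$ has $b$ ends outside $Q$. Then, $G\cup F$ contains a linear forest on $V(F)$ with at most $b+2n/g$ paths and at most $12k\log_2(2n/k)$ edges outside $F$.
\end{lemma}

The other three lemmata are versions of tools from~\cite{DMMPS}, in the forms that we need.

\begin{lemma}[Expanding cores]\label{lem:core}
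Let $F$ have maximum degree at most two, with $V(F)\subseteq V$. Let $S_1,\dots,S_4\subseteq V$ be sets of size at least $n/100$, not necessarily distinct, and let $T\subseteq V$ satisfy $|T|\leq m$. Then, there is a set $B\supseteq T$ with $|B|\leq5m$ such that $V\setminus B$ $100$-expands into each of the sets $P_i=S_i\setminus(B\cup N_F(B))$.
\end{lemma}

\begin{lemma}[Merging with prescribed ends]\label{lem:pair}
Let $F$ be a linear forest on a set $V'\subseteq V$ which $20$-expands into itself. Let $T$ be a set of vertices of degree one in $F$, with $|T|\leq m$ even, and suppose that $F$ has an end outside $T$. Suppose also that at least $n/10$ vertices lie on paths of $F$ that have both ends in $T$ and at most $\log^5n$ vertices. Then, $G\cup F$ contains a linear forest $F'$ on $V'$ with one path fewer, in which all vertices of $T$ have degree one, and with $|E(F)\triangle E(F')|=O(\log n)$.
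\end{lemma}

\begin{lemma}[A closing structure]\label{lem:close}
Let $B,P,T\subseteq V$ be disjoint, where $|P|\geq n/3$ and $|T|=2r$ with $2\leq r\leq n/\log^4n$. Suppose that $V\setminus B$ $100$-expands into $P$. Then, there are a set $U\subseteq P$ and a graph $H\subseteq G$ on $U\cup T$, with $|U|+e(H)=O(r\log^2n)$, such that the following hold.
\begin{enumerate}
\item[(i)] $V\setminus B$ $20$-expands into $P\setminus U$, and $V$ $20$-expands into $V\setminus U$.
\item[(ii)] If $F$ is a linear forest on $V\setminus U$ with no isolated vertices, whose set of ends is $T$, then $F\cup H$ has a Hamilton cycle.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
\emph{Step 1: few paths.} Lemma~\ref{lem:bulk}, with $P=Q=V$, gives a linear forest $F_1$ on $V$ with at most $2n/g$ paths and at most $12k\log_2(2n/k)$ edges outside $F$.

\emph{Step 2: anchors.} Put $L=\lceil\log^4n\rceil$. As $F_1$ has $o(n/L)$ paths, it contains $\lfloor n/(12L)\rfloor$ disjoint subpaths of $6L$ vertices each, which we call {\em segments}. Let $S$ be the set of vertices outside the segments. Lemma~\ref{lem:core} gives a set $B$ with $|B|\leq5m$ such that $V\setminus B$ $100$-expands into $P=S\setminus(B\cup N_{F_1}(B))$. Note that $|P|\geq n/3$.

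For all but at most $|B|/L$ segments, the first $2L$ vertices span an edge of the segment that avoids $B$, and so do the last $2L$ vertices. In each such segment, delete two such edges and call the path between them an {\em anchor}. There are $r\leq n/\log^4n$ anchors, and they cover at least $n/6-2L-10m\geq n/7$ vertices. The set $T$ of their ends is disjoint from $B\cup P$. Let $U$ and $H$ be given by Lemma~\ref{lem:close}.

\emph{Step 3: repairing the forest.} Let $W$ be the set of vertices outside $U$ and outside the anchors. The forest $F_2=F_1[W]$ has at most $2n/g+r+|U|=O(n/\log^2n)$ paths. The edges deleted in Step 2 avoid $B$, and so do the edges of $F_1$ meeting $U\subseteq P$. Hence, every end of $F_2$ in $B$ is an end of $F_1$, and there are at most $4n/g$ of these.

By Lemma~\ref{lem:close}(i), we may apply Lemma~\ref{lem:bulk} to $F_2$ and the sets $P\setminus U\subseteq W\setminus B$. We obtain a linear forest on $W$ with at most $6n/g$ paths, using $O(n\log\log n/\log^2n)$ new edges. Add the anchors to obtain a linear forest on $V\setminus U$.

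\emph{Step 4: closing the cycle.} Apply Lemma~\ref{lem:pair} repeatedly, with $V'=V\setminus U$, as long as there is an end outside $T$. The number of paths never falls below $r$, so there are at most $6n/g$ applications. Together, they change $O(n/\log^9n)$ edges, so the anchors they affect contain $o(n)$ vertices. Thus, the hypotheses of that lemma hold throughout. In the final forest, the ends are exactly the vertices of $T$, and each has degree one. Lemma~\ref{lem:close}(ii) gives a Hamilton cycle.

Steps 2--4 introduce $o(n/\log n)$ new edges, including those of $H$. The theorem follows.
\end{proof}

\subsection{Rotations and cores}
Let $F$ have maximum degree at most two, and let $v$ be an end of $F$, called the {\em active} vertex. Suppose that $vu\in E(G)\setminus E(F)$ and that $u$ is a non-isolated vertex of $F$. A {\em rotation} with {\em pivot} $u$ adds $vu$, deletes an edge $uu'$ of $F$, and makes $u'$ the active vertex. If $u$ lies on the path containing $v$, then $uu'$ must be the edge leading towards $v$. Otherwise, any edge at $u$ may be chosen.

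The first active vertex in a sequence of rotations is its {\em root}. The sequence raises the degree of the root by one and lowers that of the last active vertex by one, and has no other effect on degrees. An edge lies on no cycle immediately after the rotation that adds it. Consequently, rotations create no new cycles.

\begin{lemma}[Growth under rotations]\label{lem:growth}
Let $D$ be a set of ends of $F$, and let $P$ be a set of non-isolated vertices of $F$. Let $R_i$ be the set of vertices that can be made active by at most $i$ rotations, with root in $D$ and all pivots in $P$. Then,
$$
 R_i\subseteq D\cup P\cup N_F(P)\qquad\text{and}\qquad3|R_{i+1}|\geq|N(R_i)\cap P|.
$$
\end{lemma}

\begin{proof}
A newly active vertex was joined to the pivot either by an edge of $F$ or by an added edge. Added edges join pivots to formerly active vertices, so the first assertion follows by induction.

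For the second, let $u\in P$ be adjacent to $v\in R_i$, and fix a sequence of at most $i$ rotations making $v$ active. We claim that $u\in R_{i+1}\cup N_F(R_{i+1})$. This is clear if $u$ was ever active. If $u$ was never active but was a pivot, then its first use as a pivot activated one of its $F$-neighbours. Otherwise, the edges at $u$ are unchanged. Then either $vu\in E(F)$, or a further rotation with pivot $u$ activates an $F$-neighbour of $u$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
Start with $B_1=\dots=B_4=\varnothing$. At all times, let $B=T\cup B_1\cup\dots\cup B_4$, and define the sets $P_i$ accordingly. Whenever some $X\subseteq V\setminus B$ with $|X|\leq m$ has $|N(X)\cap P_i|<100|X|$, add $X$ to $B_i$. The sets $P_i$ only shrink, so $|N(B_i)\cap P_i|\leq100|B_i|$ always holds.

Suppose that some $B_i$ reaches size at least $m$, and consider the first such moment. Then $|B_i|\leq2m$ and $|B|\leq6m$. By~\eqref{eq:joined},
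$$
 |N(B_i)\cap P_i|\geq|P_i|-m\geq n/100-19m>200m,
$$
a contradiction. Hence, the process stops with $|B|\leq5m$, and $B$ is as required.
\end{proof}

\subsection{Merging many paths}
In proving Lemma~\ref{lem:bulk}, we allow long cycles to appear and break them only at the end. This lets us cut long paths temporarily, so that the random colouring acts on short pieces.

\begin{proof}[Proof of Lemma~\ref{lem:bulk}]
We modify $F$ in steps. At all times, $F$ has maximum degree at most two, has no cycle shorter than $g$, and satisfies $N_F(P)\subseteq Q$. Let $D$ be the current set of ends in $Q$. We show that if $|D|\geq n/g$, then we can raise the degrees of two vertices of $D$ by one, keep all other degrees, and use at most $2\ell+1$ new edges, where
$$
 \ell=\lceil\log_2(6n/|D|)\rceil=O(\log\log n).
$$

\smallskip\noindent
{\sl I. Cutting and colouring.} In the components with more than $g^3$ vertices, {\em mark} a total of at most $2n/g^3$ edges, so that deleting them leaves a graph $F_0$ whose components all have at most $g^3$ vertices. Let $Z$ be the set of vertices within $F$-distance $g+1$ of a vertex of a marked edge. Then $|Z|=O(n/g^2)=o(|D|)$. Put $P_0=P\setminus(D\cup Z)$.

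Colour each component of $F_0$ red or blue, independently and uniformly. Define $R_i$ as in Lemma~\ref{lem:growth} for the graph $F_0$, with the red vertices of $D\setminus Z$ as roots and the red vertices of $P_0$ as pivots. Then $R_i$ is a red subset of $Q$. Let $r_i=\EE|R_i|$.

\smallskip\noindent
{\sl II. Concentration.} Let $i\leq\ell$. Recolouring one component can affect whether $v\in R_i$ only if $v$ is within distance $2\ell$ of that component in $G\cup F$. It therefore changes $|R_i|$ by at most $g^3(\log^2n+3)^{2\ell}=n^{o(1)}$. The Efron--Stein inequality gives $\operatorname{Var}|R_i|\leq n^{1+o(1)}$, and so
\begin{equation}\label{eq:concentration}
 \EE\bigl||R_i|-r_i\bigr|\leq n^{2/3}.
\end{equation}

\smallskip\noindent
{\sl III. Growth.} For $u\in P_0$, the events $\{u\in N(R_i)\}$ and $\{u\text{ is red}\}$ are both increasing in the set of red components. Harris' inequality~\cite{Harris} states that increasing events are positively correlated under a product measure. Hence,
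$$
 \PP[u\in N(R_i)\text{ and $u$ is red}]\geq\tfrac12\,\PP[u\in N(R_i)].
$$
Combining this with Lemma~\ref{lem:growth}, the expansion hypothesis and~\eqref{eq:concentration}, we obtain
\begin{align*}
 3r_{i+1}\geq\tfrac12\,\EE|N(R_i)\cap P_0|
 &\geq\tfrac12\bigl(20\min\{r_i,m\}-20n^{2/3}-|D|-|Z|\bigr)\\
 &\geq10\min\{r_i,m\}-|D|.
\end{align*}
The sequence $(r_i)$ is non-decreasing and $r_0\geq0.4|D|$. If $|D|\geq3m$, then $r_\ell\geq1.2m$. Otherwise, $\min\{r_i,m\}\geq|D|/3$, so that $r_{i+1}\geq2\min\{r_i,m\}$ and $r_\ell\geq2m$. In both cases,~\eqref{eq:concentration} shows that $|R_\ell|\geq m$ with probability $1-o(1)$. The same holds for blue. Fix a colouring for which both sets have size at least $m$.

\smallskip\noindent
{\sl IV. Merging.} By~\eqref{eq:joined}, some edge $vv'$ of $G$ joins the two sets. The sequence activating $v$ changes only edges between red vertices, and the one activating $v'$ changes only edges between blue vertices. Perform both and add $vv'$. As this is the only red--blue edge, no new cycle arises. Now restore the marked edges.

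All pivots and active vertices are at $F$-distance more than $g$ from the marked edges, so the graph is unchanged within distance $g$ of each of them. Hence, the maximum degree is at most two, and every cycle through a marked edge has length at least $g$. All other cycles were present before. Every new edge has both vertices in $Q$, so $N_F(P)\subseteq Q$ is preserved. Only the degrees of the two roots have changed. This completes the step.

\smallskip\noindent
{\sl V. Counting.} The quantity $\sum_{v\in Q}(2-\deg_F(v))$ is initially at most $2k$, drops by two in each step, and never exceeds $2|D|$. Thus, there are at most $k$ steps, and $|D|\geq j$ before the $j$th step from the end. The total number of new edges is at most
$$
 \sum_{j=1}^k\Bigl(2\log_2\frac{6n}j+3\Bigr)\leq k\Bigl(2\log_2\frac{6en}k+3\Bigr)\leq12k\log_2\frac{2n}k.
$$
The final graph has at most $b+n/g$ ends and at most $n/g$ cycles. Delete one edge from each cycle.
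\end{proof}

\subsection{Merging with prescribed ends}
To prove Lemma~\ref{lem:pair}, we move two ends to positions from which they can be rotated in disjoint parts of the forest.

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
The sum $\sum_{v\in V'\setminus T}(2-\deg_F(v))$ is positive and even. Hence, there are $x,y\in V'\setminus T$, possibly equal, such that $f=\deg_F+\mathbf 1_x+\mathbf 1_y\leq2$. After rotating with root $x$ or $y$, we give that name to the last active vertex. The degree function is then always $f-\mathbf 1_x-\mathbf 1_y$. All sequences below have length $O(\log n)$.

Split the short paths in the hypothesis into four classes, with vertex sets $S_1,\dots,S_4$ of size at least $n/50$. Let $B\supseteq T$ and $P_1,\dots,P_4$ be given by Lemma~\ref{lem:core}. All vertices of the sets $P_i$ have degree two in $F$.

\smallskip\noindent
{\sl I. Leaving $B$.} Rotate with root $y$, allowing every non-isolated vertex of $V'$ as a pivot. If an active vertex ever has a $G$-neighbour in $V'$ that is isolated in the current forest, then adding that edge proves the lemma. Indeed, the number of edges rises by one, and all vertices of $T$ have degree one because $x\notin T$.

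Assume that this does not happen. An isolated vertex other than the root stays isolated, and so lies outside $N(R_i)$. The proof of Lemma~\ref{lem:growth} then gives $3|R_{i+1}|\geq|N(R_i)\cap V'|\geq20\min\{|R_i|,m\}$. Since $|B|\leq5m$, we have $R_i\not\subseteq B$ for some $i=O(\log n)$. Perform a shortest sequence that activates a vertex outside $B$. Then do the same with root $x$. Call the resulting forest $F_1$. Now $x,y\notin B$.

In each of these two sequences, all active vertices but the last lie in $B$. Consider the first change to the edges at a vertex of $P_i$. Either that vertex becomes active, or it is a pivot and activates one of its $F$-neighbours. In both cases the new active vertex is outside $B$, so the sequence ends. Remove $x$, $y$ and the two last pivots from the sets $P_i$. The edges at the remaining vertices of $P_i$ are unchanged, and $V\setminus B$ still $96$-expands into $P_i$. Lemma~\ref{lem:growth} now implies the following.
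\begin{enumerate}
\item[$(*)$] Rotations with root $z\in\{x,y\}$ and pivots in $P_i$ can activate at least $m$ vertices. They involve only vertices of $\{z\}\cup(S_i\setminus B)$.
\end{enumerate}

\smallskip\noindent
{\sl II. Separating $y$ from $x$.} For $i\in\{2,3\}$, let $S_i'$ be the vertex set of those paths of class $i$ that are still components of $F_1$. Then $|S_i'|\geq n/100$ and $x,y\notin S_i'$. Apply Lemma~\ref{lem:core} to $F_1$, $S_3'$ and $T$, obtaining $B'\supseteq T$ and $P'\subseteq S_3'$ with $|P'|\geq m$.

Apply $(*)$ to $y$ and $P_1$. These rotations leave the paths on $S_2'\cup S_3'$ intact. By~\eqref{eq:joined}, all but at most $m$ vertices of $S_2'$ can serve as the pivot of one further rotation. In this way, at least $(|S_2'|-m)/2\geq m$ vertices of $S_2'$ can be made active. Each of them then lies on a component contained in $S_2'$.

By~\eqref{eq:joined}, one of these vertices is adjacent to some $u\in P'$. Perform the sequence activating it, followed by a rotation with pivot $u$. Call the resulting forest $F_2$. Now $y\in S_3'\setminus B'$. Moreover, the vertex set $Y$ of the components of $F_2$ that meet $S_3'$ is contained in $S_2'\cup S_3'$. In particular, $Y$ is disjoint from $\{x\}\cup S_4$.

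\smallskip\noindent
{\sl III. Merging.} The edges at $P_4$ did not change in Part II, so $(*)$ still holds in $F_2$ for $x$ and $P_4$. These rotations take place outside $Y$. The edges at $P'\setminus\{u,y\}$ did not change either. By Lemma~\ref{lem:growth}, rotations with root $y$ and pivots in this set can activate at least $m$ vertices, and they take place inside $Y$.

By~\eqref{eq:joined}, an edge of $G$ joins the two sets of vertices that can be activated. Perform the two corresponding sequences and add this edge. It is the only edge leaving $Y$, so the result is a linear forest. Its degree function is $f$, as required.
\end{proof}

\subsection{The closing structure}
We embed $H$ by the method of Friedman and Pippenger~\cite{FP}, in the form that allows unused vertices to be returned; see~\cite{DKN}. Linking structures in~\cite{HMMP,DMMPS} are built from sorting networks. We only need to merge cycles, so a ring of switches suffices.

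\begin{proof}[Proof of Lemma~\ref{lem:close}]
{\sl I. Growing trees.} Put $\Gamma(v)=N(v)\cap P$ for $v\notin B$ and $\Gamma(v)=N(v)$ for $v\in B$, and let $\Gamma(X)=\bigcup_{v\in X}\Gamma(v)$. We maintain a set $U\subseteq P$ of at most $9m$ used vertices. Each $u\in U$ is a {\em child} of one vertex $v\in U\cup T$ with $u\in\Gamma(v)$, and each $v$ has $c(v)\leq5$ children. We require that
\begin{equation}\label{eq:slack}
 \sigma(X):=|\Gamma(X)\setminus U|-\sum_{v\in X}(25-c(v))\geq0\qquad\text{for all }X\subseteq V\text{ with }|X|\leq2m.
\end{equation}
This implies (i). If $m\leq|X|\leq2m$, then~\eqref{eq:joined} gives $|\Gamma(X)|\geq|P|-2m$, and so $\sigma(X)>0$. If $|X|<m$, then the larger of $X\cap B$ and $X\setminus B$ shows that $|\Gamma(X)|\geq50|X|$. Thus,~\eqref{eq:slack} holds for $U=\varnothing$.

Removing a child of $v$ from $U$ preserves~\eqref{eq:slack}, as it returns a vertex to $\Gamma(v)\setminus U$. We claim that any $v\in U\cup T$ can also be given a new child. Call $X$ {\em tight} if $|X|\leq2m$ and $\sigma(X)=0$. Tight sets have fewer than $m$ elements and $\sigma$ is submodular, so a union of tight sets is tight. Let $X$ be the union of all tight sets avoiding $v$. Since $\sigma(X\cup\{v\})\geq0$, there is a vertex $u\in\Gamma(v)\setminus(U\cup\Gamma(X))$. Make $u$ a child of $v$. This does not change $\sigma$ on sets containing $v$ or on tight sets avoiding $v$, and lowers it by at most one elsewhere. The claim follows.

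Put $h=\lceil\log_2m\rceil$. We can now {\em connect} any two vertices of $U\cup T$ by a path of length $2h+1$ whose interior vertices are new. To do so, grow a complete binary tree of depth $h$ from each of them, using fewer than $8m$ vertices in total. By~\eqref{eq:joined}, an edge joins the two sets of leaves. Keep the resulting path and return all other vertices of the trees.

\smallskip\noindent
{\sl II. Switches.} A {\em switch} consists of an even cycle
$$
 a_1,\ p_1,\dots,p_{h-1},\ a_2,\ a_3,\ a_4,\ q_{h-1},\dots,q_1,
$$
together with disjoint paths, called {\em rungs}, joining $p_j$ to $q_j$ for $1\leq j<h$ and otherwise avoiding the cycle. A {\em state} of the switch is the union of all rungs with one of the two perfect matchings of the cycle. In either state, the path starting at $a_1$ passes through all rungs in order and ends at $a_2$ or $a_4$, and the remaining two vertices form an edge. The two states are mirror images. Hence, each state consists of two paths covering the switch. Their ends are paired as $\{a_1,a_2\},\{a_3,a_4\}$ in one state, and as $\{a_1,a_4\},\{a_2,a_3\}$ in the other.

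Write $T=\{t_1,t_1',\dots,t_r,t_r'\}$. For each $i$, give $t_i$ a child $a_1^i$, give $a_1^i$ a child, and connect $a_1^i$ to this child. This creates a cycle of length $2h+2$. Label it as above and connect its rungs, to obtain the $i$th switch. Finally, connect $a_2^i$ to $t_i'$, and connect $a_3^i$ to $a_4^{i+1}$, with indices modulo $r$.

Let $H$ be the resulting graph. It has maximum degree three and $O(r\log^2n)=o(m)$ vertices. So $|U|\leq9m$ and $c(v)\leq5$ hold throughout the construction.

\smallskip\noindent
{\sl III. Closing the cycle.} Let $F$ be as in (ii). Any choice of states, together with $F$ and the edges of $H$ outside the switches, forms a $2$-factor on $V$. Choose the states so that it has as few cycles as possible.

If the two paths of some switch lay on different cycles, then changing its state would merge these cycles. Hence, each switch lies on a single cycle. The paths from $a_3^i$ to $a_4^{i+1}$ show that this cycle is the same for all switches. It therefore contains all of $U\cup T$, and with it every path of $F$. Thus, it is a Hamilton cycle.
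\end{proof}

\end{document}
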